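# Sharp lifetime of logarithmic kinetics and spontaneous alignment in physical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thin rigid links deposited at random between two faces of a cube have been predicted to accumulate logarithmically until a time $\lambda^{-\beta}$, where $\lambda$ is their diameter and $\beta\ge3/2$. We solve this regime and its breakdown as $\lambda\to0$, for the stochastic process itself and without a closure assumption. We prove that $\beta=5/2$ and that the rescaled lifetime remains random, with a Fréchet law of index $2/3$. The packing leaves the logarithmic law along a single crossover profile, whose amplitude and direction are set by one complex Gaussian variable. It then aligns globally, and its number of links grows algebraically over a polynomially long window of times, with no planted bias.

---

Volume exclusion limits how the links of a physical network can be laid down [1]. Bonamassa *et al.* [2] isolated this effect in a bipartite model of sequential deposition, for which a Langmuir-type closure predicts logarithmic growth. A heuristic stability analysis gave them the bound $\beta\ge3/2$ on the lifetime exponent. A self-similar ansatz gave algebraic growth when an angular bias is planted, but they considered the spontaneous formation of a global bias unlikely. Rigorous work on random greedy independent sets [3,4] follows similar logarithmic laws over an initial stretch, without locating their breakdown.

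In this Letter we prove the logarithmic law, find exactly when it fails, and show that global algebraic growth starts by itself. Escape from an unstable state with a Gaussian seed is familiar for small-noise diffusions [5]. The difficulty here is that the links still available at the time of escape form a strongly correlated set of measure only $\lambda^{3/2}$. We show that the collision operator keeps its relevant spectrum when restricted to this set. Full proofs are in the Supplementary Material (SM).

***Model***— Fix $r\in(0,1]$ and put $\mathbf v(\varphi)=r(\cos\varphi,\sin\varphi)$. A link is a pair $p=(\mathbf x,\varphi)$, with $\mathbf x$ in the unit torus. Its position at height $q\in[0,1]$ is $\mathbf x+q\mathbf v(\varphi)$. Two links collide if their distance is below $\lambda$ at some common height. Independent uniform links are proposed at times $t=1,2,\dots$, and each is kept if it collides with no link kept before. Let $\mathcal I_t$ be the set of deposited links and $\mathcal N(t)=|\mathcal I_t|$.

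We write $\nu$ for the uniform law on links, $\langle f\rangle=\int f\,d\nu$, and
$$\varepsilon=8r\lambda/\pi .$$
To leading order, $\varepsilon$ is the probability that two random links collide. It is twice the value used in [2], because the excluded strip has width $2\lambda$.

***Kinetic instability***— Normalized so that $A1=1$, the collision operator of [2] can be written as
$$A=\int_0^1J_q^{-1}A_0J_q\,dq,\qquad (A_0g)(\varphi)=\frac14\int_{-\pi}^{\pi}\Big|\sin\frac{\varphi-\psi}2\Big|\,g(\psi)\,d\psi, \tag{1}$$
where $(J_qf)(\mathbf x,\varphi)=f(\mathbf x-q\mathbf v(\varphi),\varphi)$ is unitary. Since $(1+4\partial_\varphi^2)A_0g=g$, the eigenvalues of $A_0$ are $1/(1-4m^2)$, $m\in\mathbb Z$. Hence $A\ge-1/3$ on all modes, including spatial ones. Equality holds only on the span of $\cos\varphi$ and $\sin\varphi$ (SM, S.1).

A fluctuation of size $\varepsilon^{1/2}$ should therefore grow like $(\varepsilon t)^{1/3}$ and become macroscopic at $t\sim\varepsilon^{-5/2}$. To describe what follows, let $U(z,\varphi)$ be the solution, analytic at $z=0$, of
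$$\tfrac13z\,\partial_zU=A_0e^{-U}-1,\qquad U=-z\cos\varphi+O(z^2), \tag{2}$$
and set
$$W(z,\varphi)=3\int_0^z\big(e^{-U(z',\varphi)}-1\big)\frac{dz'}{z'},\qquad \Phi(z)=\langle W(z,\cdot)\rangle . \tag{3}$$
These functions do not depend on $r$. The function $\Phi$ increases strictly from $0$ to $\infty$, and $\Phi(z)=\frac3{20}z^2+O(z^3)$ (SM, S.2–S.3).

**Theorem.** *There exist $\eta>0$ and random variables $\Gamma_\lambda\in\mathbb C$, converging in law as $\lambda\to0$ to a standard complex Gaussian $\Gamma$ with $\mathbb E|\Gamma|^2=1$, with the following property. For every measurable $f$ with $|f|\le1$, with probability tending to one,*
$$\Big|\,\varepsilon\sum_{p\in\mathcal I_t}f(p)-\langle f\rangle\ln(1+\varepsilon t)-\big\langle f\,W(z_t,\varphi-\arg\Gamma_\lambda)\big\rangle\Big|\le\varepsilon^{\eta} \tag{4}$$
*simultaneously for all $t\le\varepsilon^{-5/2-\eta}$, where $z_t=\sqrt{2\varepsilon/3}\;|\Gamma_\lambda|\,(1+\varepsilon t)^{1/3}$.*

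***Depletion activation***— Taking $f=1$ gives
$$\varepsilon\mathcal N(t)=\ln(1+\varepsilon t)+\Phi(z_t)+o(1). \tag{5}$$
The logarithmic law thus holds with vanishing additive error whenever $t=o(\lambda^{-5/2})$. On the scale $\lambda^{-5/2}$ it fails by an overshoot.

For fixed $D>0$, let $t_D$ be the first time at which $\varepsilon\mathcal N(t)-\ln(1+\varepsilon t)\ge D$. Since $|\Gamma|^2$ is a unit exponential, Eq. (5) gives
$$\lim_{\lambda\to0}\mathbb P\big(\varepsilon^{5/2}t_D\le x\big)=\exp\Big(-\tfrac32\,[\Phi^{-1}(D)]^2\,x^{-2/3}\Big),\qquad x>0. \tag{6}$$
So $\beta=5/2$ for every $r$. The lifetime does not self-average, and its limit law has infinite mean.

***Bundle formation***— The self-similar profile introduced in [2] solves
$$\kappa\hat R'''+2\hat R''=2e^{-\hat R},\qquad \hat R(0)=\hat R'(0)=0,\quad \hat R''(0)=1 .$$
It defines $\theta=2\int_0^\infty\kappa e^{-\hat R}d\kappa$, evaluated there as $2.3389\ldots$, and $\mu=1/(2+\theta)$. In S.3 we prove that the solution of Eq. (2) approaches this profile, and that $\Phi(z)\sim Kz^{3\mu}$ for a constant $K>0$.

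Once $\Phi$ dominates the logarithm, that is, for $\varepsilon^{-5/2}|\ln\varepsilon|^{2+\theta}\ll t\le\varepsilon^{-5/2-\eta}$, the Theorem and Lemma 3 give
$$\mathcal N(t)=(1+o(1))\,\frac K\varepsilon\Big[(2/3)^{3/2}|\Gamma_\lambda|^3\,\varepsilon^{5/2}t\Big]^{\mu},\qquad \frac1{\mathcal N(t)}\Big|\sum_{p\in\mathcal I_t}e^{i\varphi_p}\Big|\to1 \tag{7}$$
in probability. Almost all links point in nearly the same random direction, although the proposals are isotropic and the box starts empty.

***Discussion***— Table I compares these results with [2].

| | Ref. [2] (heuristic) | This work (proved) |
|---|---|---|
| Logarithmic law | from a closure | for all $t=o(\lambda^{-5/2})$ |
| Onset exponent | $\beta\ge3/2$ | $\beta=5/2$ |
| Law of the onset time | not given | Eq. (6) |
| Crossover | linearized | nonlinear, Eq. (4) |
| Global algebraic growth | planted bias | spontaneous, Eq. (7) |

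*Table I. The bipartite model with periodic boundaries.*

Our exponent concerns the global instability, which is the one predicted by Eq. (5) of [2]. The values $1.55$–$1.75$ fitted there come from a count of neighbouring pairs at finite $\lambda$, an observable we do not treat. The exponent $\eta$ is small and not optimized. Later times, saturation and hard walls are outside the Theorem.

---

## SUPPLEMENTARY MATERIAL

Sections S.1–S.3 are deterministic. Sections S.4–S.5 control the set of available links, and S.6–S.7 prove the Theorem. Constants $C,c'>0$ may depend on $r$ and change from line to line. We write $e_m=e^{im\varphi}$.

### S.1) Shadows and Spectrum

Let $d(p,p')$ be the larger of the spatial and angular distances. The shadow $S(p)$ is the set of links colliding with $p$. Let $A_\varepsilon$ be the operator on $L^2(\nu)$ with symmetric kernel $\varepsilon^{-1}\mathbf 1[p'\in S(p)]$.

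**Lemma 1.**

(a) $\int A_\varepsilon(p,(\mathbf x',\varphi'))\,d\mathbf x'\le C$. For functions of the angle, $\|(A_\varepsilon-A_0)g\|_\infty\le C\varepsilon\|g\|_\infty$.

(b) $\nu(S(p)\cap S(p'))\le C\varepsilon^2/d(p,p')$ and $\nu(S(p)\triangle S(p'))\le Cd(p,p')$.

(c) $\|A_\varepsilon-A\|\le C\varepsilon^{1/2}$. For some $g_0\in(0,1/12]$, we have $A\ge-1/3+g_0$ on the orthogonal complement of $e_{\pm1}$.

*Proof.* (a) Put $\boldsymbol\Delta=\mathbf v(\varphi)-\mathbf v(\varphi')$ and $\mathbf n(\psi)=(\cos\psi,\sin\psi)$. Then $\boldsymbol\Delta\perp\mathbf n(\frac{\varphi+\varphi'}2)$. The section of $S(p)$ at angle $\varphi'$ is the projection to the torus of the $\lambda$-neighbourhood of $\mathbf x+[0,1]\boldsymbol\Delta$. This neighbourhood has area $2\lambda|\boldsymbol\Delta|+\pi\lambda^2$. The projection is injective unless the direction of $\boldsymbol\Delta$ is within $O(\lambda)$ of one of finitely many lattice directions. Such $\varphi'$ have measure $O(\lambda)$, and (a) follows.

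(b) Moving $p$ to $p'$ moves each segment by $O(d)$, which gives the second bound. For the first, it suffices to treat each of the boundedly many relevant pairs of lifts of $\mathbf x,\mathbf x'$ to the plane. Put $\phi=|\varphi-\varphi'|\le\pi$. A link $(\mathbf y,\psi)$ colliding with both lifts satisfies
$$|(\mathbf y-\mathbf x)\cdot\mathbf n(\tfrac{\psi+\varphi}2)|\le\lambda,\qquad |(\mathbf y-\mathbf x')\cdot\mathbf n(\tfrac{\psi+\varphi'}2)|\le\lambda .$$
For fixed $\psi$, these strips meet in the unit square in area at most $C\lambda^2/(\lambda+\phi)$. Subtracting the two conditions confines $\psi$ to a set of measure at most $C(\lambda+\phi)/|\mathbf x-\mathbf x'|$. The total measure is thus at most $C\lambda^2/\max(\phi,|\mathbf x-\mathbf x'|)$.

(c) By Schur's test, counting overlaps with multiplicity and removing the end caps changes $A_\varepsilon$ by $O(\varepsilon)$ in norm. On functions $e^{i\mathbf k\cdot\mathbf x}g(\varphi)$, the resulting kernel is that of $A$ times $\operatorname{sinc}(\lambda\mathbf k\cdot\mathbf n)$, with $\mathbf n=\mathbf n(\frac{\varphi+\varphi'}2)$. The kernel of $A$ in this sector is bounded by $C\min(1,|\mathbf k\cdot\mathbf n^\perp|^{-1})$, whose row integrals are at most $C(1+|\mathbf k|)^{-1/2}$. Since $|1-\operatorname{sinc}x|\le2\min(1,|x|)$, the norm bound follows. The same estimate shows that $A$ is compact.

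Suppose $e^{i\mathbf k\cdot\mathbf x}g$ has eigenvalue $-1/3$. By Eq. (1), $e^{-iq\mathbf k\cdot\mathbf v}g\in\operatorname{span}(e_{\pm1})$ for all $q\in[0,1]$. So both $g$ and $(\mathbf k\cdot\mathbf v)g$ lie in this span. The latter has only even harmonics, so it vanishes and $\mathbf k=0$. Compactness now gives the gap. ∎

### S.2) Crossover Profile

**Lemma 2.** *The solution $U$ exists for all $z\ge0$ and is even and $C^2$ in $\varphi$. For $z>0$ and $0<\varphi<\pi$, $\partial_\varphi U$ is positive and nondecreasing in $z$. The function $\Phi$ is strictly increasing, with $\Phi=\frac3{20}z^2+O(z^3)$.*

*Proof.* Write $U=\sum_{n\ge1}z^nU_n$ in the Banach algebra of even $C^2$ functions. Equation (2) requires
$$(n/3+A_0)U_n=A_0[e^{-U}-1+U]_n,$$
where the bracket denotes the coefficient of $z^n$ and involves only earlier terms. The operators $(n/3+A_0)^{-1}A_0$ are uniformly bounded for $n\ge2$. The series is therefore majorized by the analytic solution of $Y=Cz+C(e^Y-1-Y)$, and converges near $0$. The inequality $z\partial_zU\ge-3$ bounds $e^{-U}$ on compact intervals, so the solution continues to all $z$.

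We have $U=A_0W$, so $\Phi=\langle U\rangle$. The equation for $n=2$ gives $\frac53\langle U_2\rangle=\frac14$.

For even $g$ and $0<\varphi<\pi$, differentiation of Eq. (1) gives
$$4(A_0g)'(\varphi)=\cos\tfrac\varphi2\int_0^\varphi\cos\tfrac\psi2\,[g(\psi)-g(\varphi)]\,d\psi+\sin\tfrac\varphi2\int_\varphi^\pi\sin\tfrac\psi2\,[g(\varphi)-g(\psi)]\,d\psi. \tag{S1}$$
This is nonnegative if $g$ is nonincreasing on $[0,\pi]$. Picard iteration of Eq. (2) therefore preserves monotonicity of $U$ on $[0,\pi]$, and then $\partial_z\partial_\varphi U\ge0$. For small $z$ we have $\partial_\varphi U=(z+O(z^2))\sin\varphi>0$, which proves the claim on $\partial_\varphi U$.

Finally put $s=z^3$ and $n(s)=\langle e^{-U}\rangle$. As $A_0$ is negative definite on mean-zero functions,
$$s\,n'=n-\langle e^{-U}A_0e^{-U}\rangle>n-n^2 .$$
Thus $s(1/n-1)$ decreases strictly from $0$. It follows that $s\,\partial_s\Phi=n-1>0$. ∎

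### S.3) Self-Similar Growth

For $s=z^3\ge1$, put $v=U(z,\varphi)-U(z,0)$ and $\Psi=1+v$. By Lemma 2, $v$ is nonnegative and nondecreasing in $s$.

**Lemma 3.** *As $s\to\infty$, $\Phi\sim Ks^\mu$ and $\langle(1-\cos\varphi)W\rangle=-\ln s+O(1)$. For all $s\ge1$, with absolute constants,*
$$A_0(\Psi e^{-U})\le C\Psi,\qquad \Psi+\Psi e^{-U}\le Cs,\qquad \|e^{-U}\|_{C^2}+\|\Psi e^{-U}\|_{C^2}\le Cs^2. \tag{S2}$$

*Proof.* The function $u=U+\ln s$ solves $\partial_su=A_0e^{-u}$. Introduce a new clock and a density,
$$\vartheta=\int_1^se^{-u(s',0)}ds',\qquad \rho=\int_1^se^{-u}ds'=\int_0^\vartheta e^{-v}d\vartheta' .$$
Then $u=U(1,\cdot)+A_0\rho$ and $W=W(1,\cdot)+\rho-\ln s$. Consequently
$$4\partial_\varphi^2v=\rho-u+O(1). \tag{S3}$$
The clock tends to infinity. Otherwise $\rho$ and $u$ would stay bounded, and the integral defining $\vartheta$ would diverge.

*Concentration.* Suppose $v(\varphi_1)$ stayed bounded for some $\varphi_1\in(0,\pi]$. By Lemma 2, $\lim e^{-v}$ would be strictly decreasing on $(0,\varphi_1)$. By Eq. (S1), $\partial_\vartheta v(\varphi_1)=A_0e^{-v}(\varphi_1)-A_0e^{-v}(0)$ would then have a positive limit, a contradiction. Hence $\langle\rho\rangle=o(\vartheta)$, and $u=o(\vartheta)$ uniformly.

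Now take $\vartheta$ large and $\varphi_1=\vartheta^{-1/2}$. On $[0,\varphi_1]$, Eq. (S3) gives $v\le C$. This implies $\rho\ge c'\vartheta$ there, and then $\partial_\varphi^2v\ge c'\vartheta$. Using these bounds at clock values in $[\vartheta/2,\vartheta]$ shows that $\rho(\psi)-\rho(\varphi_1)\ge c'\vartheta$ for $0\le\psi\le\varphi_1/2$.

Equation (S1) then yields $\partial_\varphi v\ge c'\sqrt\vartheta$ on $[\varphi_1,\pi/2]$, so $v\ge c'\sqrt\vartheta|\varphi|-C$ on $[-\pi,\pi]$. In turn $\langle\rho\rangle$, $|u|$ and $|\partial_\varphi v|$ are $O(1+\sqrt\vartheta)$. We obtain
$$c'(1+\sqrt\vartheta|\varphi|)\le\Psi\le C(1+\sqrt\vartheta|\varphi|). \tag{S4}$$

*Convergence.* The profile $\hat R$ is the unique solution of the Volterra problem $\hat R''(\kappa)=2\int_0^1ye^{-\hat R(y\kappa)}dy$ with $\hat R(0)=\hat R'(0)=0$. It is convex and eventually grows at least linearly. With $\kappa=\varphi\sqrt\vartheta/2$, the function $\hat v=\hat R(\kappa)$ solves $4\partial_\varphi^2\hat v=\int_0^\vartheta e^{-\hat v}d\vartheta'$.

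By Eq. (S3), $v$ solves the same equation up to $O(1+\sqrt\vartheta)$. For $\vartheta\ge1$, the difference $E(\varphi)=\sup_{\vartheta'\le\vartheta}|v-\hat v|$ therefore obeys
$$E(\varphi)\le\int_0^\varphi(\varphi-\psi)\Big[\tfrac\vartheta4E(\psi)+C\sqrt\vartheta\Big]d\psi,\qquad\text{so}\qquad E\le C\vartheta^{-1/2}\cosh\kappa .$$
Use this for $\kappa\le\frac14\ln\vartheta$, and the exponential tails from Eq. (S4) beyond. The result is
$$\partial_\vartheta u(0)=\tfrac12\int_0^\pi\sin\tfrac\varphi2\,e^{-v}d\varphi=\frac\theta{2\vartheta}+O(\vartheta^{-1-c'}),\qquad \partial_\vartheta\langle\rho\rangle\sim\frac2{\pi\sqrt\vartheta}\int_0^\infty e^{-\hat R}d\kappa .$$
Hence $ds/d\vartheta=e^{u(0)}\sim C\vartheta^{\theta/2}$, and $s\sim C\vartheta^{1+\theta/2}$. So $\Phi\sim\langle\rho\rangle\sim Ks^{1/(2+\theta)}$. Also $\langle(1-\cos\varphi)\rho\rangle\le C\int_0^\infty(1+\vartheta)^{-3/2}d\vartheta<\infty$.

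The same asymptotics give $e^{-U(z,0)}\le C(1+\vartheta)\le Cs$. Therefore
$$A_0(\Psi e^{-U})(\varphi)\le C(1+\vartheta)\int_{-\pi}^\pi(|\varphi|+|\psi|)e^{-c'\sqrt\vartheta|\psi|}d\psi\le C\Psi(\varphi).$$
The other bounds in Eq. (S2) follow from Eq. (S4) and $|\partial_\varphi v|^2+|\partial_\varphi^2v|\le C(1+\vartheta)$. ∎

### S.4) Survival Weights

Let proposals arrive as a Poisson process of intensity $\varepsilon^{-1}e^\tau d\tau\,d\nu$, for $\tau\ge0$. We return to discrete time in S.7. Fix
$$a=\tfrac1{100},\quad c=\min(g_0,\tfrac a{100}),\quad \delta=\varepsilon^{1-a},\quad M=\tfrac b4|\ln\varepsilon|,\quad T=(\tfrac32+2\eta)|\ln\varepsilon| .$$
Here $b>0$ is sufficiently small in terms of $c$, and $\eta\le b$ is chosen in S.7.

We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\varepsilon^{-Cb}Y$ for small $\varepsilon$, with $C$ independent of $b$. This notation absorbs $T$ and $e^M$, and $e^T\lesssim\varepsilon^{-3/2}$. "Whp" means with probability tending to one. "Wop" means with failure probability below every power of $\varepsilon$.

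Put $\omega_\tau=\varepsilon e^{\tau/2}$. For $\tau\le T+1$,
$$\varepsilon^{-1}e^\tau\delta^3\le\varepsilon^{2a}\omega_\tau,\qquad \omega_\tau\lesssim\varepsilon^{1/4}. \tag{S5}$$

We use Freedman's inequality in continuous time [6]. A martingale started at $0$, with jumps at most $j$, reaches modulus $x$ while its predictable variation is at most $\upsilon$ with probability at most $2\exp[-x^2/2(\upsilon+jx)]$.

Let $V_\tau$ be the set of available links. Following an idea of [4], we set aside those that are very close to a deposited link. Let $S^+(p)$ be the union of $S(p)$ and the $\delta$-ball about $p$. Let $G_\tau\subset V_\tau$ be the set of $p$ such that $S^+(p)$ contains no deposited link. Define
$$k_\tau(p)=\varepsilon^{-1}e^\tau\nu(V_\tau\cap S^+(p)),\qquad \xi_\tau=\int_0^\tau(k_\sigma-1)\,d\sigma,\qquad Z_\tau=\mathbf 1_{G_\tau}e^{\tau+\xi_\tau}.$$
Since $k_\tau(p)$ is exactly the rate at which $p$ leaves $G$, each weight $Z_\tau(p)$ is a martingale of mean one. We *freeze* $Z(p)$ when $\xi(p)$ first reaches $M$. It remains a martingale, and $Z_\tau\le e^{\tau+M}$.

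Put $\kappa_\tau(p,p')=\varepsilon^{-b}[\min(1,\varepsilon/d(p,p'))+\omega_\tau]$. Let $\tau_*$ be the infimum of the times at which one of the following fails, capped at $T$:

- **(I)** $e^\tau\mathbf 1_{G_\tau}\le e^MZ_\tau$ everywhere.
- **(II)** $\varepsilon^{-1}e^\tau\nu(V_\tau\cap S^+(p)\cap S^+(p'))\le\kappa_\tau(p,p')$ for all $p,p'$.

Both hold at time $0$, and a deposition cannot break either. They therefore hold on $[0,\tau_*]$. If both hold at $\tau_*$ with a factor $2$ to spare, then $\tau_*=T$. From now on, all weights are also stopped at $\tau_*$.

For $\tau\le\tau_*$, condition (II) with $p=p'$ gives $k_\tau\lesssim1$, and integration over $p$ gives $e^\tau\nu(V_\tau)\lesssim1$. Condition (I) gives $Z_\tau\lesssim Z_{\lfloor\tau\rfloor}$.

In a list of links, call an entry *close* if it lies within $\delta$ of an earlier entry.

**Lemma 4.** *Fix $n$, and let $\tau_1,\dots,\tau_n\le\tau\le T+1$. If no $p_i$ is close, then*
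$$1\le\mathbb E\prod_iZ_{\tau_i}(p_i)\le\exp\Big(T\sum_{i<l}\kappa_\tau(p_i,p_l)\Big)=1+\tilde O(\varepsilon^a).$$
*If $j$ entries are close, the expectation is at most $2e^{j(\tau+M)}$ for small $\varepsilon$.*

*Proof.* Follow $\prod_iZ_{\sigma\wedge\tau_i}(p_i)$ as $\sigma$ increases. While positive, it grows at rate $\sum k_\sigma(p_i)$, summed over the factors that are neither stopped nor frozen. It jumps to zero at the rate of deposition in the union of the corresponding sets $S^+(p_i)$. By Bonferroni's inequality and (II), the difference of these rates lies in $[0,\sum_{i<l}\kappa_\tau(p_i,p_l)]$. Gronwall's inequality gives the first claim. For the second, bound each close factor by $e^{\tau+M}$. ∎

**Lemma 5.** *Whp, for all $\tau\le\tau_*$, condition (II) holds with a factor $2$ to spare, and*
$$0\le k_\tau-A_\varepsilon(e^\tau\mathbf 1_{G_\tau})\le\omega_\tau,\qquad e^\tau\nu(V_\tau\setminus G_\tau)\le2\omega_\tau. \tag{S6}$$

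*Proof.* For a deterministic set $S$ and an integer $j\le T$, Lemma 4 gives
$$\mathbb E\langle\mathbf 1_SZ_j\rangle^n\le C_n\big(\nu(S)+\delta^3e^{j+M}\big)^n$$
for every $n$. By Markov's inequality, (I) and the monotonicity of $G$, wop
$$\varepsilon^{-1}e^\tau\nu(G_\tau\cap S)\le\varepsilon^{-b/2}[\varepsilon^{-1}\nu(S)+\omega_\tau]\qquad(\tau\le\tau_*). \tag{S7}$$

Call a deposition *regular* if it lands in $G_{\tau-}$. Any other deposition lies within $\delta$ of an earlier one. The expected number of chains of eight proposals with consecutive distances at most $\delta$ is at most $(e^T/\varepsilon)^8(C\delta^3)^7\lesssim\varepsilon^{1-21a}$. So whp every point of $V_\tau\setminus G_\tau$ is within $7\delta$ of a regular deposition.

The $7\delta$-neighbourhood of $S(p)$ lies in the shadow, for diameter $C\delta$, of the nearest point of a fixed $\delta$-net. That shadow has measure $O(\delta)$. By Eq. (S7) and Freedman's inequality, wop it receives $\tilde O(\varepsilon^{-a})$ regular depositions. Hence $\nu(S(p)\cap V_\tau\setminus G_\tau)\lesssim\varepsilon^{-a}\delta^3$ for all $p$. With Eq. (S5), this proves the first part of Eq. (S6). Integrating it over $p$ proves the second.

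Finally apply Eq. (S7) to $S(p)\cap S(p')$, for $p,p'$ in an $\varepsilon^{10}$-net. By Lemma 1(b) and Eq. (S6), the left side of (II) is at most $C\varepsilon^{b/2}\kappa_\tau$ for all pairs. ∎

### S.5) Noise and Spectrum on the Available Set

**Lemma 6.** *For a given predictable $g$ with $|g|\le1$, wop*
$$\sup_\tau\Big|\int_0^\tau\langle g_\sigma\,dZ_\sigma\rangle\Big|\lesssim\varepsilon^{1/2}. \tag{S8}$$
*For a given $f$ with $|f|\le1$, wop the following hold for all $\tau\le\tau_*$ and all $C^2$ functions $g$ of the angle:*
$$|\langle fg(Z_\tau-1)\rangle|\lesssim\varepsilon^{1/2}\|g\|_{C^2},\qquad \sup_{G_\tau}|A_\varepsilon(g(Z_\tau-1))|\lesssim\varepsilon^{a/2}\|g\|_{C^2}. \tag{S9}$$

*Proof.* Only weights of links in $G$ can change. A deposition at $w$ therefore moves the martingale in Eq. (S8) by at most $e^M\varepsilon k(w)\lesssim\varepsilon$. The compensator of the sum of its absolute jumps is at most $\int e^{\tau+M}\langle\mathbf 1_Vk\rangle d\tau\lesssim1$. Its predictable variation is thus $\tilde O(\varepsilon)$, and Freedman's inequality gives Eq. (S8).

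Next fix $p$ and $m$, and split the martingale $A_\varepsilon(e_m(Z-1))(p)$ according to the location of the deposition.

- Depositions at distance at least $\delta/2$ from $p$ cause jumps $\tilde O(\varepsilon^a)$, by (II). Their compensated sum has predictable variation $\tilde O(\varepsilon^a)$, so it is $\tilde O(\varepsilon^{a/2})$ wop.
- Until a nearer deposition occurs, the remaining part is only a compensator. It is $\tilde O(\omega_T)$ by Eq. (S5).

Take a union bound over $|m|\le1/\varepsilon$ and over an $\varepsilon^{10}$-net. The net point nearest to any $p\in G_\tau$ has no deposition within $\delta/2$. Lemma 1(b) then gives the second bound in Eq. (S9) for $g=e_m$, without the factor $\|g\|_{C^2}$. Equation (S8) does the same for the first bound.

In particular, $\langle Z_\tau\rangle\le2$, and $A_\varepsilon Z_\tau\le2$ on $G_\tau$. A general $g$ has Fourier coefficients at most $C\|g\|_{C^2}/(1+m^2)$. Summing over $m$ finishes the proof, since the modes $|m|>1/\varepsilon$ contribute $O(\varepsilon\|g\|_{C^2})$. ∎

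Write $\|g\|_\tau=\langle Z_\tau|g|^2\rangle^{1/2}$ and $H_\tau=\int_0^\tau A_\varepsilon(Z_\sigma-1)\,d\sigma$.

**Lemma 7.** *Whp, for all $\tau\le\tau_*$,*
$$\sum_m\frac1{1+m^2}\int_0^\tau\|A_\varepsilon(e_m(Z_\sigma-1))\|_\tau\,d\sigma\lesssim\varepsilon^{1/2}e^{\tau/4}, \tag{S10}$$
$$|\langle e_1(Z_\tau-1)H_\tau\rangle|\lesssim\varepsilon^{1/2+a/2}+\omega_\tau. \tag{S11}$$

*Proof.* Since $d$ dominates the angular distance, Lemma 1(a) gives, for all $p$ and $w$,
$$\int A_\varepsilon(p,p')\,\kappa_\tau(p',w)\,d\nu(p')\lesssim\omega_\tau. \tag{S12}$$
For an integer $j\le T$ and $\sigma\le j+1$, the quantity $\mathbb E\|A_\varepsilon(e_m(Z_\sigma-1))\|_j^2$ is at most
$$\iiint A_\varepsilon(p,p')A_\varepsilon(p,p'')\,\Big|\mathbb E\big[Z_j(p)(Z_\sigma(p')-1)(Z_\sigma(p'')-1)\big]\Big|\,d\nu^3 .$$
If no entry is close, expand the product and apply Lemma 4. The leading terms cancel, and the remainder contributes $\tilde O(\omega_j)$ by Eq. (S12). Otherwise, each close entry contributes a factor $\tilde O(\varepsilon^{-1}\delta^3e^j)=\tilde O(\omega_j)$. Markov's inequality at the $O(T)$ integer times, with $Z_\tau\lesssim Z_{\lfloor\tau\rfloor}$, proves Eq. (S10).

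Put $Y_\tau=\langle e_1(Z_\tau-1)A_\varepsilon(Z_\tau-1)\rangle$. The product rule gives
$$\langle e_1(Z_\tau-1)H_\tau\rangle=\int_0^\tau\langle e_1H\,dZ\rangle+\int_0^\tau Y_\sigma\,d\sigma,$$
$$Y_\tau=\int_0^\tau\big\langle[e_1A_\varepsilon(Z_--1)+A_\varepsilon(e_1(Z_--1))]\,dZ\big\rangle+\sum_{\sigma\le\tau}\langle e_1\,\Delta Z_\sigma\,A_\varepsilon\Delta Z_\sigma\rangle .$$
By Eq. (S9), the integrands of $dZ$ are $\tilde O(\varepsilon^{a/2})$ on $G_{\sigma-}$. Truncating them at this level and applying Eq. (S8) bounds both stochastic integrals by $\tilde O(\varepsilon^{1/2+a/2})$.

By (II), the sum of the absolute jump terms up to an integer time $j$ has expectation at most
$$\int_0^j\!\iint A_\varepsilon(p,p')\,\kappa_\sigma(p,p')\,\mathbb E[Z_\sigma(p)Z_\sigma(p')]\,d\nu^2d\sigma\lesssim\omega_j .$$
Markov's inequality completes the proof. ∎

For $\chi\in\{\varepsilon^c,\varepsilon^{c/100}\}$, let $\Pi$ be the spectral projection of $A_\varepsilon$ onto eigenvalues of modulus above $\chi$. Put $L=\Pi A_\varepsilon$ and $R=A_\varepsilon-L$.

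**Lemma 8.** *We have $|L(p,p')|\le C\chi^{-3}$ and $\|L-A\|\le2\chi$. Whp, for all $\sigma,\tau\le\tau_*$,*
$$\|\Pi(Z_\tau-1)\Pi\|\le\chi,\qquad \|Le_1+\tfrac13e_1\|_\tau\le3\chi,\qquad \|Z_\tau^{1/2}RZ_\sigma^{1/2}\|\lesssim\chi^{1/2}. \tag{S13}$$

*Proof.* By Lemma 1(b), the kernel of $A_\varepsilon^2$ is at most $C/d$, which is square integrable in three dimensions. Bessel's inequality gives $\sum_i\Lambda_i^4f_i(p)^2\le C$ for the real orthonormal eigenpairs $(\Lambda_i,f_i)$ of $A_\varepsilon$. This bounds the kernel of $L$. It also shows that $\Pi$ has rank $O(\chi^{-4})$, with eigenfunctions bounded by $C\chi^{-2}$. Lemma 1(c) bounds $L-A$. Applying Eq. (S8) to the products $f_if_j$ and to $|Le_1+\frac13e_1|^2$ proves the first two bounds in Eq. (S13).

For the third we use the trace method. For integers $\sigma,\tau\le T$,
$$\mathbb E\operatorname{tr}(Z_\tau RZ_\sigma R)^7=\int\prod_{i\in\mathbb Z/14}R(p_i,p_{i+1})\;\mathbb E\prod_iZ_{\tau_i}(p_i)\,d\nu^{14},$$
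where the $\tau_i$ alternate between $\tau$ and $\sigma$. Replacing the inner expectation by $1$ gives $\operatorname{tr}R^{14}\le C\chi^{10}$.

To bound the error, use $|R|\le Q:=A_\varepsilon+C\chi^{-3}$ as kernels. The kernel $Q$ is at most $C/\varepsilon$, its row integrals are $O(\chi^{-3})$, and the kernel of $Q^4$ is $O(\chi^{-12})$. Lists with no close entry therefore contribute $\tilde O(\chi^{-42}\varepsilon^a)$, by Lemma 4.

If $j\ge1$ entries are close, join each to an earlier entry within $\delta$. This gives one of boundedly many forests with $j$ edges. Open the cycle into a path as follows.

- If $j\le2$, at least ten vertices lie outside the forest, in at most four arcs. So three of them are consecutive. Integrate these out using the bound on $Q^4$.
- If $j\ge3$, bound one edge of the cycle by $C/\varepsilon$.

In each tree, all vertices lie within $14\delta$ of the one that comes first along the path. Integrate the path from its end. Each of the $j$ confined vertices contributes $\tilde O(\varepsilon^{-1}\delta^3e^T)=\tilde O(\varepsilon^{1/2-3a})$, including its weight from Lemma 4. In both cases the total is $\tilde O(\chi^{-42}\varepsilon^{1/2-9a})$.

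Since $\varepsilon^a\le\chi^{100}$, the expected trace is $\tilde O(\chi^{10})$. The trace dominates the fourteenth power of the norm. So the norm exceeds $\chi^{1/2}$ with probability $\tilde O(\chi^3)$. A union bound and $Z_\tau\lesssim Z_{\lfloor\tau\rfloor}$ finish the proof. ∎

### S.6) Onset of the Instability

Let $m_\tau=\langle e_1Z_\tau\rangle$. Define $\alpha\ge0$, $\varphi_0$ and $\Gamma_\lambda$ by
$$\alpha e^{i\varphi_0}=2\int_0^\infty e^{-\sigma/3}dm_\sigma=\sqrt{2\varepsilon/3}\;\Gamma_\lambda. \tag{S14}$$
By Eq. (S8), $\alpha+\sup|m|\lesssim\varepsilon^{1/2}$ wop. We compare $\xi$ with the crossover profile by setting
$$z(\tau)=\alpha e^{\tau/3},\qquad \xi^*_\tau=U(z(\tau),\varphi-\varphi_0),\qquad \zeta=\xi-\xi^* .$$
Let $\tau_0$ be the time at which $z=1$.

**Lemma 9.** *Whp, $\tau_*\ge\tau_0\wedge T$, and $\sup_{G_\tau}|\zeta_\tau|\le\varepsilon^{c/4}$ for all $\tau\le\tau_0\wedge T$.*

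*Proof.* We argue pathwise on the events above, for $\tau\le\tau_*\wedge\tau_0$ and as long as $|\zeta|\le1$ on $G$. Then $|\xi|\le C$ on $G$, so no positive weight is frozen and $e^\tau\mathbf 1_G=Ze^{-\xi}$.

Write $e^{-\xi}-e^{-\xi^*}=-(1+h)\zeta$ on $G$, where $|h|\le C(z+|\zeta|)$. Equations (2) and (S6), with Lemma 1(a), give
$$\zeta=F-\mathcal A\zeta,\qquad (\mathcal Ag)_\tau=\int_0^\tau A_\varepsilon\big(Z_\sigma(1+h_\sigma)g_\sigma\big)d\sigma,$$
$$F_\tau=-\xi_0^*+\int_0^\tau A_\varepsilon\big((Z_\sigma-1)e^{-\xi_\sigma^*}\big)d\sigma+O(\omega_\tau).$$

*Step 1: the forcing.* Equations (S9) and (S10) give
$$\sup_{G_\tau}|F_\tau|\lesssim\varepsilon^{a/2},\qquad \|F_\tau\|_\tau\lesssim\varepsilon^{1/2}e^{\tau/4}.$$
Put $\bar F_\tau=\frac12\alpha e^{i\varphi_0}-\frac13\int_0^\tau m_\sigma d\sigma$. We have $\xi_0^*=-\alpha\cos(\varphi-\varphi_0)+O(\alpha^2)$, $\|e^{-\xi^*}-1\|_{C^2}\le Cz$, and $\langle e_1H_\tau\rangle=-\frac13\int_0^\tau m_\sigma d\sigma+\tilde O(\varepsilon)$. Equations (S9)–(S11) therefore yield
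$$|\langle e_1Z_\tau F_\tau\rangle-\bar F_\tau|\lesssim\varepsilon^{1/2+a/2}+\varepsilon e^{7\tau/12}.$$
Definition (S14) says exactly that $\int_0^\infty e^{-\sigma/3}\bar F_\sigma d\sigma=0$. So the integral up to $\tau$ equals minus its tail. Since $\varepsilon e^{T/4}\lesssim\varepsilon^{5/8}$, we get
$$\Big|\int_0^\tau e^{-\sigma/3}\langle e_1Z_\sigma F_\sigma\rangle d\sigma\Big|\lesssim\varepsilon^{1/2}e^{-\tau/3}+\varepsilon^{1/2+a/2}. \tag{S15}$$

*Step 2: from mean-square to uniform bounds.* Split $\mathcal A=\mathcal L+\mathcal R$ according to $A_\varepsilon=L+R$, with $\chi=\varepsilon^{c/100}$. Let $|g|_\infty$ and $|g|_2$ be the suprema over $\sigma\le\tau$ of $\sup_{G_\sigma}|g_\sigma|$ and $\|g_\sigma\|_\sigma$. Lemmas 6 and 8 give
$$|\mathcal Ag|_\infty\lesssim\min(|g|_\infty,\varepsilon^{-1}|g|_2),\qquad |\mathcal Lg|_\infty\lesssim\chi^{-3}|g|_2,\qquad |\mathcal Rg|_2\lesssim\chi^{1/2}|g|_2 .$$
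With $n=\lceil200/c\rceil$, insert these bounds in the identities
$$\zeta=\sum_{j=0}^n(-\mathcal A)^jF+(-\mathcal A)^{n+1}\zeta,\qquad \mathcal A^{n+1}=\mathcal A\mathcal R^n+\sum_{j=0}^{n-1}\mathcal A^{n-j}\mathcal L\mathcal R^j .$$
Since $\chi^{n/2}\le\varepsilon$, this gives
$$|\zeta|_\infty\lesssim\varepsilon^{a/2}+\varepsilon^{-3c/100}|\zeta|_2. \tag{S16}$$

*Step 3: the mean-square bound.* Now split $\mathcal A$ with $\chi=\varepsilon^c$. Put $\ell=-\mathcal L\zeta$, so that $\zeta=F+\ell-\mathcal R\zeta$. Define
$$y(\tau)=\sup_{\sigma\le\tau}\big(\|\zeta_\sigma\|_\sigma+\|\ell_\sigma\|_{L^2}\big),\qquad B(\tau)=\varepsilon^{1/2-c/50}\big[e^{(1/3-g_0)\tau}+\varepsilon^{c/3}e^{\tau/3}\big].$$
Initially $y=o(B)$. Suppose that $y\le B$ up to the present time.

As $\ell$ lies in the range of $\Pi$, Lemma 8 gives $\|\zeta_\tau\|_\tau\le2\|\ell_\tau\|_{L^2}+o(B)$. It also gives $\|L(Z_\tau g)\|_{L^2}\le C\|g\|_\tau$ and $\|L(Z\ell)-A\ell\|_{L^2}\le C\chi\|\ell\|_{L^2}$. Hence
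$$\dot\ell=-A\ell-L(ZF)+\mathcal E,\qquad \|\mathcal E\|_{L^2}\le Czy+\tilde O\big(\varepsilon^{c/2}B+\varepsilon^{-3c/100}B^2\big),$$
where Eq. (S16) was used to bound $h$. We apply Duhamel's formula, with $\|e^{-\tau A}\|=e^{\tau/3}$, and treat the terms in turn.

- Orthogonally to $e_{\pm1}$, the term $L(ZF)$ contributes $\tilde O(\varepsilon^{1/2}e^{(1/3-g_0)\tau})$, by Lemma 1(c).
- Along $e_{\pm1}$, it contributes $\tilde O(\varepsilon^{1/2}+\varepsilon^{1/2+c}e^{\tau/3})$, by Eqs. (S13) and (S15).
- The term $\varepsilon^{c/2}B$ contributes $\tilde O(\varepsilon^{1/2-c/50+c/2}e^{\tau/3})$.
- The quadratic term contributes $\tilde O\big(\varepsilon^{1/2-7c/100}(\varepsilon^{3g_0}+\varepsilon^{2c/3})e^{\tau/3}\big)$, because $e^{T/3}\lesssim\varepsilon^{-1/2}$.

All four are $o(B)$, uniformly in $\tau$. Since $e^{(\tau-\sigma)/3}z(\sigma)=z(\tau)$, we obtain
$$y(\tau)\le o(1)B(\tau)+Cz(\tau)\int_0^\tau y(\sigma)\,d\sigma .$$
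Now $\int_0^{\tau_0}z\le3$ and $\int_0^\tau B\le4B(\tau)$. Gronwall's inequality for $\int_0^\tau y$ therefore gives $y=o(B)$.

As $B(T)\lesssim\varepsilon^{c/3-c/50}$, Eq. (S16) yields $|\zeta|_\infty\le\varepsilon^{c/4}$. Both provisional bounds have been strictly improved. Neither quantity jumps upward, so both bounds persist to $\tau_*\wedge\tau_0$. On that interval (I) holds with room to spare, and so does (II) by Lemma 5. Hence $\tau_*\ge\tau_0\wedge T$. ∎

**Lemma 10.** *$\Gamma_\lambda$ converges in law to a standard complex Gaussian.*

*Proof.* The martingale $\varepsilon^{-1/2}\int e^{-\sigma/3}dm_\sigma$ has jumps $\tilde O(\varepsilon^{1/2})$. By the proof of Lemma 6, its predictable variation after time $|\ln\varepsilon|$ is $\tilde O(\varepsilon^{2/3})$.

Before that time $z\lesssim\varepsilon^{1/6}$, so Lemma 9 gives $\xi=o(1)$ uniformly on $G$. Regular depositions then have intensity $\varepsilon^{-1}(1+o(1))Z\,d\nu\,d\tau$. By Eq. (S9), a regular deposition at $w$ changes $m$ by
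$$-\varepsilon\,[A_\varepsilon(e_1Z)(w)+o(1)]=\tfrac\varepsilon3\,[e_1(w)+o(1)] .$$
By Eq. (S6), the other depositions add only $\tilde O(\varepsilon\omega_T)$ to the predictable variation of $m$.

Since $\langle Z\rangle\to1$ and $\langle e_2Z\rangle\to0$, the real and imaginary parts of $m$ have covariation rate $\frac\varepsilon{18}(\mathrm{Id}+o(1))$. We use the martingale central limit theorem [7]: martingales with uniformly vanishing jumps, whose predictable covariations converge in probability to a continuous deterministic function, converge to the corresponding Gaussian martingale. Applied on the compactified interval $[0,\infty]$, it shows that $\varepsilon^{-1/2}\alpha e^{i\varphi_0}$ tends to an isotropic Gaussian of mean square $4\cdot\frac19\cdot\frac32=\frac23$. ∎

### S.7) Aligned Regime and Proof of the Theorem

By Lemma 10, whp $s=z(\tau)^3\le\varepsilon^{-3\eta}$ for all $\tau\le T$. For $\tau\ge\tau_0$ we have $s=e^{\tau-\tau_0}$. Centre the weight $\Psi$ of S.3 at $\varphi_0$, and put
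$$D(\tau)=\sup_{G_\tau}|\zeta_\tau|/\Psi .$$
Lemma 9 gives $D(\tau_0)\le e^{-M}$. We claim that, while $\tau\le\tau_*$ and $|\zeta|\le1$ on $G$,
$$\big|e^\tau\mathbf 1_{G_\tau}-Z_\tau e^{-\xi_\tau^*}\big|\le Z_\tau\big[2D\,\Psi e^{-\xi_\tau^*}+3se^{-M}\big]. \tag{S17}$$

Where $Z_\tau=0$, both sides vanish. Where the weight is positive and unfrozen, the claim follows from $|e^{-\zeta}-1|\le2|\zeta|$. A positive weight frozen at a time $\sigma\ge\tau_0$ equals $e^{\sigma+M}$, and there $\xi^*_\sigma\ge M-1$. Since $\partial_\tau\xi^*\ge-1$, both terms on the left then lie in $[0,3se^{-M}Z_\tau]$. This proves the claim.

Apply $A_\varepsilon$ to Eq. (S17), and use Eqs. (S2), (S6) and (S9). On $G_\tau$ we obtain
$$|\partial_\tau\zeta|\le C_1\Psi\,(D+se^{-M}),$$
where $C_1\ge2$ depends only on the constants in Eq. (S2). The weight $\Psi$ increases with time and $G$ shrinks. Gronwall's inequality therefore gives $D\le Cs^{C_1}e^{-M}$.

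Choose $\eta=b/(12C_1+24)$. By Eq. (S2), both $\sup_G|\zeta|$ and the bracket in Eq. (S17) are at most $Cs^{C_1+1}e^{-M}\le C\varepsilon^{3\eta}$. So the assumption $|\zeta|\le1$ persists. Moreover $e^\tau\mathbf 1_G\le C\varepsilon^{-3\eta}Z$, so (I) holds with room to spare.

Together with Lemmas 5 and 9, this shows that whp $\tau_*=T$ and
$$\big|e^\tau\mathbf 1_{G_\tau}-Z_\tau e^{-\xi_\tau^*}\big|\le\varepsilon^{2\eta}Z_\tau\qquad(0\le\tau\le T). \tag{S18}$$

Now fix $f$ with $|f|\le1$. The sum $\varepsilon\sum f(p)$ over the links deposited by time $\tau$ has compensator $\int_0^\tau e^\sigma\langle f\mathbf 1_{V_\sigma}\rangle d\sigma$. By Freedman's inequality, the two differ by $\tilde O(\varepsilon^{1/2})$. Equations (S6), (S18) and (S9) turn the compensator into
$$\int_0^\tau\langle fe^{-\xi_\sigma^*}\rangle d\sigma+O(T\varepsilon^{2\eta})=\tau\langle f\rangle+\big\langle f\,W(z(\tau),\varphi-\varphi_0)\big\rangle+O(T\varepsilon^{2\eta}),$$
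where we used Eq. (3) and $W(\alpha,\cdot)=O(\alpha)$.

It remains to remove the Poisson clock. Proposal $t$ arrives at time $\tau(t)=\ln(1+\varepsilon E_t)$, where $E_t$ is a sum of $t$ independent unit exponentials. Kolmogorov's inequality on dyadic blocks gives, whp,
$$\sup_t|\tau(t)-\ln(1+\varepsilon t)|\le\varepsilon^{1/3}.$$
In particular $\tau(t)<T$ for $t\le\varepsilon^{-5/2-\eta}$. Since $e^{-\xi^*}\le C\varepsilon^{-3\eta}$, replacing $\tau(t)$ by $\ln(1+\varepsilon t)$ costs $O(\varepsilon^{1/3-3\eta})$. The total error is below $\varepsilon^\eta$, which is Eq. (4). Lemma 10 gives the law of $\Gamma_\lambda$, and the Theorem is proved. ∎
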